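\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainThm}{Theorem \ref{MainThm}}
\newtheorem*{MainCor}{Corollary \ref{MainCor}}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{R})}
\newcommand{\RankOne}{\mathcal{D}_g(1)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1:}}

\begin{document}

\title{Completely Degenerate Kontsevich-Zorich Spectrum via Torelli's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Aulicino's theorem that an affine $\SL$-invariant submanifold whose Kontsevich-Zorich exponents satisfy $\lambda_2=\cdots=\lambda_g=0$ is an arithmetic Teichm\"uller curve. The proof treats one orbit at a time, and uses Torelli's theorem to show that its Veech group contains a principal congruence subgroup up to sign. It needs neither the structure theory of orbit closures nor any classification of Teichm\"uller curves, and it applies to every ergodic $\SL$-invariant probability measure.
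\end{abstract}

\section{Introduction}

An ergodic $\SL$-invariant probability measure on a stratum of Abelian differentials in genus $g\geq 2$ has Kontsevich-Zorich exponents $1=\lambda_1\geq\cdots\geq\lambda_g\geq 0$. They measure the growth of cohomology classes along the Teichm\"uller geodesic flow. The KZ-spectrum is called \emph{completely degenerate} when all of them except the first vanish. The purpose of this paper is to give a simple proof of the following result, which for affine invariant submanifolds is the main theorem of \cite{Aul18}.

\begin{MainThm}
The support of an ergodic $\SL$-invariant probability measure with completely degenerate KZ-spectrum is an arithmetic Teichm\"uller curve. In particular, every affine invariant submanifold with completely degenerate KZ-spectrum is an arithmetic Teichm\"uller curve.
\end{MainThm}

Two examples exist: the Eierlegende Wollmilchsau in genus three \cite{For06} and the Ornithorynque in genus four \cite{FMZ11}. M\"oller \cite{Mol11} showed that any further Teichm\"uller curve with this property would have to lie in one of a few strata in genus five. Aulicino and Norton \cite{AN20} excluded those strata with the help of a large computer search. Individual orbits were studied by degeneration methods in \cite{Aul15}.

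We know of two earlier proofs of the theorem. Both begin with the linear structure of orbit closures \cite{EM18,EMM15}, and use the theorems of Avila, Eskin and M\"oller \cite{AEM17} and of Wright \cite{Wri14} to show that the submanifold consists of torus covers. The original proof \cite{Aul18} then passes to the boundary of the submanifold \cite{MW17} and compares each possible degeneration with M\"oller's list of strata. The shorter proof in \cite[\S 6]{AN20} notes that a counterexample would contain infinitely many Teichm\"uller curves with completely degenerate KZ-spectrum, and appeals to the finished classification, computer search included.

The proof below uses none of these results. Its inputs are two standard formulas of Forni, Masur's theorem on the existence of cylinders, and Torelli's theorem. Let $W$ be the plane in cohomology spanned by $\Re\omega$ and $\Im\omega$, and let $F$ be its symplectic complement. Forni's formulas show that the Hodge structure on $F$ is constant along the orbit. The class of a cylinder can be made arbitrarily short along the orbit, so it has no component in $F$. Hence $W$ is rational. A congruence subgroup of $\mathrm{SL}(W)$, acting trivially on $F$, therefore preserves the integer lattice. Moving the surface by an element of this subgroup does not change its polarized Jacobian, so by Torelli's theorem it does not change the surface.

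Several of these steps have precedents. The constancy of the Hodge inner product on $F$ is due to Forni, see \cite{For06} and \cite[\S 4]{FMZ14}. That such a subspace vanishes on core curves of cylinders is also known, see \cite[Lem.~4.1]{ABN22}. It is closely related to Forni's criterion \cite{For11} and to the results on homologous cylinders in \cite[Lem.~5.3]{Mol11} and \cite{Aul15}. The closest antecedent of the last step is M\"oller's work \cite{Mol05,Mol11}, which relates an algebraic family of curves whose Jacobians have a fixed part of dimension $g-1$ to the modular curve $\mathbb{H}/\Gamma(d)$. There the family is assumed to be algebraic from the start. Our observation is that the congruence subgroup can be produced on a single orbit about which nothing of the kind is known, and that it forces this orbit to be closed.

The argument also bounds the number of squares. Combined with M\"oller's list, this recovers the remaining assertions of \cite{Aul18} without an equidistribution theorem.

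\begin{MainCor}
Only finitely many affine invariant submanifolds have completely degenerate KZ-spectrum, and each lies in genus three, four, or five.
\end{MainCor}

\section{Preliminaries}

\noindent\textbf{The $\SL$ Action:} Let $\omega$ be a non-zero holomorphic $1$-form on a compact Riemann surface $X$ of genus $g\geq 2$. For $A\in\SL$, we write $A\cdot(X,\omega)=(X_A,\omega_A)$. This is the translation surface with the same underlying topological surface and with
\[
\begin{pmatrix}\Re\omega_A\\ \Im\omega_A\end{pmatrix}=A\begin{pmatrix}\Re\omega\\ \Im\omega\end{pmatrix}.
\]
Thus all the surfaces $X_A$ share the space $H=H^1(X,\bR)$, the lattice $H_\bZ=H^1(X,\bZ)$, and the intersection form $\langle c,c'\rangle=\int_X c\wedge c'$. Rotations do not change the complex structure. The Teichm\"uller geodesic flow is the action of $g_t=\operatorname{diag}(e^t,e^{-t})$. An \emph{affine homeomorphism with derivative $A$} is a homeomorphism $\phi$ of $X$ that permutes the zeros of $\omega$, is smooth elsewhere, and satisfies $\phi^*\omega=\omega_A$. These derivatives form the \emph{Veech group}.

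\topic{Affine Invariant Submanifolds} By definition \cite{EM18,EMM15}, an affine invariant submanifold $\cM$ is the support of a certain ergodic $\SL$-invariant probability measure on the unit area locus of a stratum, and its KZ-spectrum is that of this measure. We use nothing else about $\cM$.

A surface is \emph{square-tiled} if it is a translation cover of a square torus, of any size, branched over only one point. The orbit of such a surface is closed \cite{GJ00,SW10}, and is called an \emph{arithmetic Teichm\"uller curve}.

\topic{Hodge Norm} Each $c\in H$ is the class of $\Re h(c)$ for a unique holomorphic $1$-form $h(c)$. The Hodge star is defined by $*c=[\Im h(c)]$. It preserves the intersection form, and $\langle c,*c'\rangle$ is the Hodge inner product. The associated norm $\|c\|$ is the least $L^2$ norm of a closed $1$-form representing $c$. We write $h_A$, $*_A$ and $\|\cdot\|_A$ for the same objects on $X_A$.

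\topic{Tautological Plane} Let $W\subset H$ be the span of $[\Re\omega]$ and $[\Im\omega]$, and let $F$ be its complement with respect to the intersection form. Since $\langle[\Re\omega],[\Im\omega]\rangle$ is the area of $(X,\omega)$, we have $H=W\oplus F$. This splitting is the same for every surface in the orbit. Each $*_A$ preserves $W$, and hence also $F$, so the splitting is orthogonal for each norm $\|\cdot\|_A$.

\topic{Rank One Locus} Forni's form is the symmetric bilinear form on holomorphic $1$-forms given by
\[
B_\omega(\alpha,\beta)=\frac{i}{2}\int_X\frac{\alpha\beta}{\omega}\wedge\overline{\omega}.
\]
It varies continuously with $(X,\omega)$ and is unchanged when $\omega$ is multiplied by a positive number. Choose a basis $\theta_1,\ldots,\theta_g$ of holomorphic $1$-forms, orthonormal for $\frac{i}{2}\int\alpha\wedge\overline\beta$, with $\theta_1$ a positive multiple of $\omega$. Then $B_\omega(\theta_1,\theta_k)=\delta_{1k}$. So $B_\omega$ has rank one exactly when the continuous function
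\[
\Phi(X,\omega)=\sum_{j,k=2}^{g}|B_\omega(\theta_j,\theta_k)|^2
\]
vanishes. The zero set of $\Phi$ is the \emph{rank one locus} $\RankOne$. On it, we have
\begin{equation}\label{RankOneEq}
B_\omega(\alpha,\alpha)=0\quad\text{whenever}\quad\int_X\alpha\wedge\overline\omega=0.
\end{equation}

\topic{Forni's Formulas} The first variation of the Hodge norm of any $c\in H$ is
\begin{equation}\label{Variation}
\frac{d}{dt}\Big|_{t=0}\|c\|_{g_t}^2=-2\Re B_\omega(h(c),h(c)),
\end{equation}
see \cite[\S 2]{For02} or \cite[Lem.~2.6]{FMZ14}. For any ergodic $\SL$-invariant probability measure $\nu$, the Kontsevich-Forni formula \cite[Cor.~5.3]{For02}, \cite[\S 3]{FMZ14} states that $\lambda_1+\cdots+\lambda_g=\int\operatorname{tr}(B_\omega B_\omega^*)\,d\nu$, where the matrix of $B_\omega$ is taken in an orthonormal basis. Since $\lambda_1=1$, this reads
\begin{equation}\label{SumFormula}
\lambda_2+\cdots+\lambda_g=\int\Phi\,d\nu.
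\end{equation}

\topic{Two Classical Theorems} The first is \cite[Thm.~2]{Mas86}. The second is the usual precise form of Torelli's theorem \cite[Thm.~12.1]{Mil86}, stated in terms of cohomology.

\begin{theorem}[Masur]\label{Masur}
Every translation surface has cylinders in a dense set of directions.
\end{theorem}

\begin{theorem}[Torelli]\label{Torelli}
Let $X$ and $Y$ be compact Riemann surfaces of genus $g\geq 2$. Let $T:H^1(X,\bZ)\to H^1(Y,\bZ)$ be an isomorphism that preserves the intersection forms and whose real extension intertwines the Hodge stars. Then there is a biholomorphism $\phi:Y\to X$ with $\phi^*=T$ or $\phi^*=-T$.
\end{theorem}

\section{Rationality of the Tautological Plane}

In this section and the next, $(X,\omega)$ is a surface whose $\SL$ orbit is contained in $\RankOne$.

\begin{lemma}\label{Constant}
The restrictions of $\|\cdot\|_A$ and $*_A$ to $F$ do not depend on $A\in\SL$.
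\end{lemma}

\begin{proof}
Let $f\in F$ and $A\in\SL$. The real and imaginary parts of $\alpha=h_A(f)$ have classes $f$ and $*_Af$, both of which lie in $F$. Hence $\int\alpha\wedge\overline{\omega_A}=0$, and $B_{\omega_A}(\alpha,\alpha)=0$ by \eqref{RankOneEq}. As this holds for every $A$, formula \eqref{Variation} shows that $\|f\|_{g_tA}$ is constant in $t$. The norm is also unchanged by rotations, and these generate $\SL$ together with the $g_t$. So $\|f\|_A$ is independent of $A$. The norm on $F$ determines the inner product $\langle f',*_Af\rangle$ on $F$. This in turn determines $*_A$ on $F$, because the intersection form is non-degenerate there.
\end{proof}

\begin{lemma}\label{Rational}
The group $W\cap H_\bZ$ has rank two.
\end{lemma}

\begin{proof}
Let $C$ be a cylinder with core curve $\gamma$, and let $R$ be a rotation that makes it vertical. Let $x\in(0,w)$ be the horizontal coordinate across $C$ on $(X_R,\omega_R)$. Choose a smooth function $\rho$ with compact support in $(0,w)$ and integral one. The form $\eta=\rho(x)\,dx$, extended by zero outside $C$, is closed. Its class $c$ is Poincar\'e dual to $\pm\gamma$, so $c\in H_\bZ$.

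The map $g_t$ multiplies horizontal lengths by $e^t$ and preserves area, so it multiplies the $L^2$ norm of $\eta$ by $e^{-t}$. Let $f$ be the component of $c$ in $F$. By Lemma \ref{Constant} and the orthogonality of $W$ and $F$,
\[
\|f\|=\|f\|_{g_tR}\leq\|c\|_{g_tR}\leq e^{-t}\|\eta\|_{L^2(X)}\qquad\text{for all }t.
\]
Hence $f=0$, which means that $c\in W\cap H_\bZ$.

The complex number $\int_X\eta\wedge\omega=\pm\int_\gamma\omega$ is non-zero and parallel to $C$. Therefore cylinders in two different directions, which exist by Theorem \ref{Masur}, give linearly independent classes.
\end{proof}

\section{The Veech Group}

Choose a basis $c_1,c_2$ of $W\cap H_\bZ$, ordered so that the integer $d=\langle c_1,c_2\rangle$ is positive. This basis of $W$ has the same orientation as $[\Re\omega],[\Im\omega]$. After moving $(X,\omega)$ in its orbit and multiplying $\omega$ by a positive number, we may therefore assume that
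\begin{equation}\label{Normalization}
[\omega]=c_1+ic_2.
\end{equation}
The surface then has area $d$, and its absolute periods lie in $\bZ[i]$. Let $\Gamma(d)$ be the group of matrices in $\mathrm{SL}_2(\bZ)$ congruent to the identity modulo $d$.

\begin{proposition}\label{Congruence}
For every $A\in\Gamma(d)$, the surface $(X,\omega)$ has an affine homeomorphism with derivative $A$ or $-A$.
\end{proposition}

\begin{proof}
Define a linear map $T:H\to H$ by
\[
Tc_1=[\Re\omega_A],\qquad Tc_2=[\Im\omega_A],\qquad T|_F=\mathrm{Id}.
\]
It preserves the intersection form because $\det A=1$. It also satisfies $T\circ *=*_A\circ T$. On $F$ this is Lemma \ref{Constant}. On $W$ it holds because $*$ sends $(c_1,c_2)$ to $(c_2,-c_1)$, while $*_A$ sends $(Tc_1,Tc_2)$ to $(Tc_2,-Tc_1)$.

The component in $W$ of a class $c\in H_\bZ$ is
\[
\frac{1}{d}\big(\langle c,c_2\rangle c_1-\langle c,c_1\rangle c_2\big).
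\]
The map $T-\mathrm{Id}$ kills $F$, and it sends $c_1$ and $c_2$ into $dH_\bZ$ because $A\in\Gamma(d)$. Hence $Tc-c\in H_\bZ$. Since $\det T=1$, it follows that $T$ is an automorphism of $H_\bZ$.

Theorem \ref{Torelli} now gives a biholomorphism $\phi:X_A\to X$ with $\phi^*=\pm T$. The holomorphic forms $\phi^*\omega$ and $\pm\omega_A$ on $X_A$ both have class $\pm T(c_1+ic_2)$, so they are equal. Thus $\phi$ is affine with derivative $\pm A$.
\end{proof}

By the theorem of Gutkin and Judge \cite{GJ00}, this already implies that the orbit contains a square-tiled surface. We include the short argument, which also counts the squares.

\begin{corollary}\label{SquareTiled}
With the normalization \eqref{Normalization}, the surface $(X,\omega)$ is square-tiled, with $dN^2$ squares, where $N=d\,(2g-2)!$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{Congruence} to $\left(\begin{smallmatrix}1&d\\0&1\end{smallmatrix}\right)$, and raise the resulting homeomorphism to the even power $(2g-2)!$. Since $\omega$ has at most $2g-2$ zeros, we obtain an affine homeomorphism $\psi$ that fixes every zero and has derivative $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$.

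Let $\sigma$ be a path between two zeros, and write $\int_\sigma\omega=x+iy$. Then $\psi(\sigma)-\sigma$ is a closed cycle with period $Ny$, so $Ny\in\bZ$. The transposed matrix gives $Nx\in\bZ$ in the same way. Consequently, if $p_0$ is a zero of $\omega$, then
\[
X\longrightarrow\bC\big/\tfrac{1}{N}\bZ[i],\qquad p\longmapsto\int_{p_0}^{p}\omega
\]
is a well-defined translation cover that sends every zero of $\omega$ to the origin. Its degree is the ratio of the areas, namely $dN^2$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{theorem}\label{MainThm}
The support of an ergodic $\SL$-invariant probability measure with completely degenerate KZ-spectrum is an arithmetic Teichm\"uller curve. In particular, every affine invariant submanifold with completely degenerate KZ-spectrum is an arithmetic Teichm\"uller curve.
\end{theorem}

\begin{proof}
Let $\nu$ be the measure and $\cM$ its support. The function $\Phi$ is continuous and non-negative, and its integral is zero by \eqref{SumFormula}. Hence $\cM\subset\RankOne$. Since $\cM$ is $\SL$-invariant, Corollary \ref{SquareTiled} shows that every orbit in $\cM$ contains a square-tiled surface. There are only countably many square-tiled surfaces of unit area, so one of these orbits has positive measure. By ergodicity it has full measure, and being closed, it equals $\cM$.
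\end{proof}

The corollary requires one further published result, which played no role above. By \cite[Cor.~5.15 and Prop.~6.4]{Mol11}, see also \cite[\S 2]{AN20}, a surface generating a Teichm\"uller curve with completely degenerate KZ-spectrum has genus three, four, or five, and admits a translation cover to a torus of degree at most $36$.

\begin{corollary}\label{MainCor}
Only finitely many affine invariant submanifolds have completely degenerate KZ-spectrum, and each lies in genus three, four, or five.
\end{corollary}

\begin{proof}
By Theorem \ref{MainThm} and its proof, such a submanifold is a Teichm\"uller curve contained in $\RankOne$. M\"oller's result gives $3\leq g\leq 5$. Choose a generating surface normalized as in \eqref{Normalization}. Since $c_1,c_2$ span a direct summand of $H_\bZ$, the group of absolute periods of $\omega$ is exactly $\bZ[i]$. Any torus covered by $(X,\omega)$ thus has a period lattice containing $\bZ[i]$, and so has area at most one. The degree of such a cover is then at least $d$, which gives $d\leq 36$. By Corollary \ref{SquareTiled}, the surface is tiled by at most $36^3(8!)^2$ squares, and this leaves finitely many possibilities.
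\end{proof}

\end{document}
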